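\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Bin}{Bin}

\title{Maximizing $s$-Independent Sets in Regular Hypergraphs}
\author{Claude}
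\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Kahn-Zhao theorem, disjoint copies of $K_{d,d}$ have the most independent sets among $d$-regular graphs. We study the corresponding question for $s$-independent sets in $r$-uniform hypergraphs, that is, sets meeting every edge in fewer than $s$ vertices. For $s=r$, Balogh, Bollob\'as and Narayanan conjectured that a certain blow-up $\cB^r_d$ of $K_{d,d}$ is optimal, and this was recently proved by Chang, Fang, Gao and Yang.

We show that, for large $r$ and \emph{every} degree $d$, disjoint copies of $\cB^r_d$ are the unique optimum whenever $s\ge r/2+r^{4/5}$, and also whenever $2\le s\le cr$, where $c>0$ is absolute. The constant $1/2$ is best possible: for $r/4\le s\le r/2$ and $d=r$ a complete hypergraph does better. For $2$-independent sets we show that $\cB^r_d$ is optimal for all but finitely many pairs $(r,d)$.
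\end{abstract}

\maketitle

\section{Introduction}

Which graph in a given class has the most independent sets? For regular graphs the answer was found by Kahn \cite{Kahn} in the bipartite case and by Zhao \cite{Zhao} in general.

\begin{thm}[Kahn-Zhao]
A $d$-regular graph on $n$ vertices has at most $(2^{d+1}-1)^{n/2d}$ independent sets. Disjoint copies of $K_{d,d}$ attain this bound.
\end{thm}

In an $r$-uniform hypergraph (an \emph{$r$-graph}) there is a whole scale of notions of independence.

\begin{defi}
A set of vertices of an $r$-graph $\cH$ is \emph{$s$-independent} if it has at most $s-1$ vertices in each edge. We write $i_s(\cH)$ for the number of such sets.
\end{defi}

The problem of maximizing $i_s$ given the numbers of vertices and edges was studied asymptotically by Cutler and Radcliffe \cite{CR}, and solved for $r=3$, $s=2$ by Keough and Radcliffe \cite{KR}. The optimal hypergraphs there are lex-like and far from regular. For regular \emph{linear} hypergraphs there are asymptotic bounds due to Ordentlich and Roth \cite{OR}, Balobanov and Shabanov \cite{BS}, and Cohen, Perkins, Sarantis and Tetali \cite{CPST}. The theorem of Davies, Jenssen, Perkins and Roberts \cite{DJPR} on matchings gives a sharp bound in the linear case when $s=d=2$.

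For general regular hypergraphs, Balogh, Bollob\'as and Narayanan \cite{BBN} introduced the $r$-graph $\cB^r_d$ obtained from $K_{d,d}$ by replacing each vertex on one side with $r-1$ vertices. They conjectured that it maximizes $i_r$, and proved this for quasi-bipartite hypergraphs. The conjecture was recently established in full.

\begin{thm}[Chang, Fang, Gao and Yang \cite{CFGY}]\label{thm:CFGY}
If $\cH$ is a $d$-regular $r$-graph on $n$ vertices then $i_r(\cH)\le i_r(\cB^r_d)^{n/rd}$, with equality only for disjoint copies of $\cB^r_d$.
\end{thm}

\subsection{Our problem}

We ask for the analogue of the Kahn-Zhao theorem on the rest of the scale: which $d$-regular $r$-graph on $n$ vertices has the most $s$-independent sets? We know of no earlier sharp bound for any $2\le s<r$ and $d\ge2$. It turns out that the answer depends on the ratio $s/r$.

\begin{mainthm}
Let $r$ be large and let $s\ge r/2+r^{4/5}$ or $2\le s\le cr$. Then for every $d$, every $d$-regular $r$-graph $\cH$ on $n$ vertices satisfies
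\[
i_s(\cH)\le i_s(\cB^r_d)^{n/rd},
\]
with equality only for disjoint copies of $\cB^r_d$. The inequality is false for $r/4\le s\le r/2$ and $d=r$. For $s=2$ it holds for all but finitely many pairs $(r,d)$.
\end{mainthm}

The hypergraph $\cB^r_d$ wins for different reasons in the two ranges. When $s$ is small, the $d$ vertices that were not blown up are almost never used by an $s$-independent set. When $s$ is large they are almost unconstrained. Accordingly we give two proofs. Neither uses the occupancy method, on which the proof of Theorem \ref{thm:CFGY} is based.

Section \ref{sec:fans} describes $\cB^r_d$, and Section \ref{sec:results} gives the precise statement, which needs only a bound on the maximum degree. In Section \ref{sec:entropy} we restate the problem in terms of entropy. Sections \ref{sec:small} and \ref{sec:two} treat small $s$, by showing that two efficient edges rarely overlap except as they do in $\cB^r_d$. Section \ref{sec:large} treats large $s$, by reducing to the problem of \cite{KR} for hypergraphs with few edges. The exceptions are in Section \ref{sec:exceptions}, and the proof is assembled in Section \ref{sec:proof}.

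\subsection{Conventions}
\begin{itemize}
\item Hypergraphs have no repeated edges, and we identify them with their edge sets. The degree of a set of vertices is the number of edges containing it.
\item We put $t=s-1$ and $\binom{k}{\le j}=\sum_{i\le j}\binom ki$. Logarithms are natural, $\Ent$ is entropy, and $\Ent(x)$ for a number $x$ is the binary entropy. We write $\Bin(k)$ for a binomial variable with parameters $k$ and $1/2$.
\item If $\cH$ has $n$ vertices then $\pi(\cH)=2^{-n}i_s(\cH)$ is the probability that a uniformly random set is $s$-independent.
\end{itemize}

\section{Fans and the Hypergraph $\cB^r_d$}\label{sec:fans}

\begin{defi}
A \emph{fan} is a nonempty set of edges $\{U\cup\{z\}:z\in Z\}$ with $|U|=r-1$. We call $U$ its \emph{base} and the elements of $Z$ its \emph{tips}.
\end{defi}

Thus $\cB^r_d$ consists of $d$ fans with disjoint bases and the same $d$ tips. It is $d$-regular, with $rd$ vertices and $d^2$ edges. Set
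\[
A=\binom{r-1}{\le t},\qquad B=\binom{r-1}{\le t-1},\qquad \rho=B/A .
\]
A base can be filled in $A$ ways if no tip is used and in $B$ ways otherwise, so
\[
i_s(\cB^r_d)=A^d+(2^d-1)B^d .
\]

Suppose that $r\ge3$ and that $\cH$ has maximum degree at most $d$, where $d\ge2$. Following \cite{CFGY}, an $(r-1)$-set of degree $d$ is \emph{saturated}. We call an edge \emph{perfect} if it contains a saturated set.

Two distinct $(r-1)$-sets lie in at most one common edge, so $(r-1)$-sets of degree greater than $(d+1)/2$ are pairwise disjoint. Also, an edge meeting a saturated set contains it. Hence the imperfect edges, and the tips of saturated sets, avoid all saturated sets.

\section{Formal Statement of Main Result}\label{sec:results}

\begin{thm}\label{thm:main}
There are absolute constants $c>0$, $r_0$ and $d_0$ with the following property. Let $r\ge3$ and $d\ge1$, and suppose that
\begin{enumerate}[\rm(a)]
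\item $2\le s\le cr$, or
\item $s=2$ and $d\ge d_0$, or
\item $r\ge r_0$ and $r/2+r^{4/5}\le s\le r$.
\end{enumerate}
Then every $r$-graph $\cH$ with $m$ edges and maximum degree at most $d$ satisfies
\begin{equation}\label{eq:main}
\pi(\cH)\le \pi(\cB^r_d)^{m/d^2}.
\end{equation}
Equality holds if and only if $\cH$ is a disjoint union of copies of $\cB^r_d$ and isolated vertices.
\end{thm}

For $d$-regular $\cH$ we have $m=nd/r$, and \eqref{eq:main} is the inequality of the Main Theorem. Parts (a) and (b) together give the following.

\begin{cor}
For all but finitely many pairs $(r,d)$ with $r\ge3$, a $d$-regular $r$-graph on $n$ vertices has at most $(r^d+2^d-1)^{n/rd}$ sets that are $2$-independent.
\end{cor}

In Sections \ref{sec:entropy}--\ref{sec:large} we assume that $r\ge3$, $d\ge2$, $2\le s\le r$, and that $\cH$ has $m$ edges and maximum degree at most $d$.

\section{Counting $s$-independent Sets by Entropy}\label{sec:entropy}

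Let $X$ be a uniformly random $s$-independent set of $\cH$. Write $X_S=X\cap S$ and $x_v=\PP(v\in X)$. We expose $X$ one vertex at a time in an order $\prec$, which may be random (as in \cite{Rad}) but is independent of $X$. Put
\[
h_v=\Ent(X_v\mid {\prec},X_{\prec v}),\qquad h(S)=\sum_{v\in S}h_v .
\]
For a fixed order, the chain rule gives $h(S)\le\Ent(X_S\mid J)$ whenever $J$ is determined before any vertex of $S$ is exposed.

An edge $E$ has $A+B$ subsets of size at most $t$, so its \emph{loss}
\[
\Delta(E)=\log(A+B)-h(E)
\]
is nonnegative. Let $\Delta_*=\log(1+\rho)-\frac1d\log(1+(2^d-1)\rho^d)$, and note that $\Delta_*\le\log(1+\rho)\le\rho$. Since $\sum_vh_v=\log i_s(\cH)$, we have
\begin{equation}\label{eq:gap}
\Gamma:=d\log\frac{\pi(\cB^r_d)^{m/d^2}}{\pi(\cH)}=\sum_{E\in\cH}(\Delta(E)-\Delta_*)+\sum_v(d-\deg v)(\log2-h_v).
\end{equation}
Our goal is to show that $\Gamma\ge0$. The terms of the second sum are nonnegative. The next lemma is Kahn's argument \cite{Kahn}; compare \cite{BBN}.

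\begin{lem}\label{lem:fan}
Let $\cC$ be a fan with $k$ edges whose tips precede its base. Then $\sum_{E\in\cC}(\Delta(E)-\Delta_*)$ is at least $-\log(1+(2^k-1)\rho^k)$, and it is nonnegative if $k=d$.
\end{lem}
\begin{proof}
Let $U$ be the base and $Z$ the set of tips. Put $N=A$ if $X_Z=\emptyset$ and $N=B$ otherwise. By Jensen's inequality,
\begin{equation}\label{eq:kahn}
\sum_{E\in\cC}h(E)=h(Z)+k\,h(U)\le\Ent(X_Z)+\EE\log N^k\le\log\big(A^k+(2^k-1)B^k\big).
\end{equation}
Both claims follow.
\end{proof}

For $s=r$ the following proposition appears in \cite{CFGY}.

\begin{prop}\label{prop:perfect}
If every edge of $\cH$ is perfect then the conclusion of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
The edges split into fans of size $d$. Taking any order with all the tips first, Lemma \ref{lem:fan} gives $\Gamma\ge0$.

Suppose $\Gamma=0$. Then \eqref{eq:kahn} is an equality for each of these fans and each such order. So $\PP(X_Z=S)$ is proportional to $A^d$ for $S=\emptyset$ and to $B^d$ otherwise. As $A>B$, every tip $z$ has $x_z<1/2$, and any two tips of one fan are positively correlated. The first fact and \eqref{eq:gap} show that every tip has degree $d$.

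If two tip sets $Z\ne Z'$ shared a vertex $z$, we could start the order with some $w\in Z'\setminus Z$, followed by $z$. Then $h_z<\Ent(X_z)$, so $h(Z)<\Ent(X_Z)$, a contradiction. Thus tip sets are equal or disjoint, and every nontrivial component is $\cB^r_d$. The converse holds because $\pi$ is multiplicative.
\end{proof}

It remains to prove that $\Gamma>0$ when $\cH$ has an imperfect edge. The next two sections use the following order.

\begin{defi}
Given a threshold $\lambda$, a vertex $v$ is \emph{light} if $x_v\le\lambda$, and \emph{heavy} otherwise. The \emph{core} of an edge is its set of heavy vertices. Give the vertices independent uniform \emph{times} in $[0,1]$. The \emph{$\lambda$-order} lists the light vertices by time, and then the heavy vertices by time.
\end{defi}

\section{Small $s$}\label{sec:small}

Put $\sigma=t/r$. In this section $\sigma$ is sufficiently small, and asymptotic notation refers to $\sigma\to0$, uniformly in everything else. Note that $r\ge1/\sigma$. We use the $(\sigma/100)$-order. For $1\le j\le k$, comparing consecutive binomial coefficients gives
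\begin{equation}\label{eq:ratio}
\frac{j}{k+1}\le\binom k{\le j-1}\Big/\binom k{\le j}\le\frac j{k-j+1},
\end{equation}
so $\rho=(1+o(1))\sigma$. Call an edge \emph{tight} if $\Delta(E)\le\frac32\rho$, and \emph{moderate} if $\Delta(E)\le4\rho$.

\subsection{The loss of one edge}
Let $D(p\|q)$ be the relative entropy between Bernoulli laws. For every $L>0$, Jensen's inequality gives
\begin{equation}\label{eq:DV}
D(p\|q)\ge p\log L-\log(1+(L-1)q)\ge p\log L-(L-1)q .
\end{equation}
Let $\nu_E$ be the uniform law on subsets of $E$ of size at most $t$. Then $\Delta(E)$ is at least the relative entropy of $X_E$ with respect to $\nu_E$. So for every family $\mathcal F$ of subsets of $E$,
\begin{equation}\label{eq:event}
\Delta(E)\ge\PP(X_E\in\mathcal F)\log L-(L-1)\nu_E(\mathcal F).
\end{equation}

\begin{lem}\label{lem:basic}
A tight edge has at most one light vertex. If $E$ is moderate then $x_v=O(\sigma)$ for all $v\in E$, and
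\[
\PP(|X_E|\le t-1)=O(\sigma),\qquad \PP(|X_E|\le t-2)=o(\sigma).
\]
\end{lem}
\begin{proof}
By \eqref{eq:ratio}, a $\nu_E$-random set contains a given vertex with probability $(1+o(1))\sigma$, and two given vertices with probability $O(\sigma^2)$. It has size at most $t-j$ with probability $O(\sigma^j)$ for $j=1,2$.

If $E$ has two light vertices, apply \eqref{eq:event} with $L=1/100$ to the sets containing at least one of them. We get $\Delta(E)\ge(1.98-\frac1{50}\log100-o(1))\sigma>\frac32\rho$. The other claims follow from \eqref{eq:event} with $L=2$, $L=2$ and $L=1/\sigma$ respectively.
\end{proof}

We also need to know where the loss occurs. Let $p_v=\PP(v\in X\mid{\prec},X_{\prec v})$. For $v\in E$, let $q^E_v$ be the $\nu_E$-probability of containing $v$, given agreement with $X$ on the earlier vertices of $E$. The chain rule gives
\begin{equation}\label{eq:chain}
\Delta(E)=\sum_{v\in E}\EE\,D(p_v\|q^E_v).
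\end{equation}
Suppose that $k$ vertices of $E$ follow $v$, and that the \emph{room} $b=t-|E\cap X_{\prec v}|$ is positive. Then $(k+1)q^E_v$ is the average size of a subset of size at most $b$ of a $(k+1)$-set, so
\begin{equation}\label{eq:q}
\frac1{k+2}\le q^E_v\le\frac b{k+1}.
\end{equation}

\subsection{Overlapping edges}
Fix a sufficiently large absolute integer $L$, and put $\gamma=1/(64L)$.

\begin{lem}\label{lem:near}
If $E$ is tight, $F$ is moderate and $|E\setminus F|\le\gamma r$, then $E$ and $F$ have the same core.
\end{lem}
\begin{proof}
Suppose not. Then the last vertex $y$ of $E\mathbin\triangle F$ is heavy. Let $T$ be the set of vertices of $E\cap F$ that follow $y$, and let $k=|T|$. Call the order \emph{good} if $|X_T|+2\le k/L$.

We claim that, given $X$ and $y$, the order is good with probability at least $1/2$. By symmetry the identity of $y$ is irrelevant. There are at least $r/2$ heavy vertices in $E\cap F$ and at most $2\gamma r$ in $E\mathbin\triangle F$, so $\PP(k<4L)\le16L\gamma=1/4$. Given $k$, the set $T$ is a uniform $k$-set of heavy vertices of $E\cap F$. Hence $\EE|X_T|\le2\sigma k$, and $|X_T|>k/2L$ has probability at most $4L\sigma\le1/4$. This proves the claim.

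Let $\Omega$ be the event that $|X_E|,|X_F|\ge t-1$. It fails with probability $o(\sigma)$. There are two cases.

\emph{Case 1: $\PP(|X_E|\ne|X_F|)\ge\sigma/200$.} Write $\{E,F\}=\{G,G'\}$ so that $|X_G|<|X_{G'}|$ with probability at least $\sigma/400$. Once $y$ is exposed we know whether this event holds, and we know $b=t-|X_{G\setminus T}|$. If it holds then $|X_T|\le b-1$. So the terms $v\in T$ of \eqref{eq:chain} for $G$ have conditional expectation, in total, at least
\[
\log\binom k{\le b}-\log\binom k{\le b-1}.
\]
By \eqref{eq:ratio} this is at least $\log(L-1)$ when $b\le k/L$. If also $\Omega$ holds and the order is good, then $b=|X_T|+1\le k/L$. Therefore
\[
\Delta(G)\ge\tfrac12(\sigma/400-o(\sigma))\log(L-1)>4\rho,
\]
a contradiction.

\emph{Case 2: $\PP(|X_E|\ne|X_F|)<\sigma/200$.} Let $G\in\{E,F\}$ be the edge containing $y$. Let $\Omega'$ be the event that $q^G_y\le1/L$ and that $X_{\prec y}\cup\{y\}$ has equally many vertices in $E\setminus F$ and in $F\setminus E$. This event is determined before $y$ is exposed. If it holds and $y\notin X$ then $|X_E|\ne|X_F|$, so $\PP(\Omega',y\notin X)<\sigma/200$.

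Now suppose that $y\in X$, that $|X_E|=|X_F|$, that $\Omega$ holds and that the order is good. Then the room in $G$ at $y$ is at most $|X_T|+2\le k/L$, so $\Omega'$ holds by \eqref{eq:q}. As $y$ is heavy, it follows that
\[
\PP(\Omega',y\in X)\ge\tfrac12(\sigma/100-\sigma/200-o(\sigma))\ge\sigma/500 .
\]
By \eqref{eq:chain} and \eqref{eq:DV},
\[
\Delta(E)+\Delta(F)\ge\PP(\Omega',y\in X)\log L-\PP(\Omega')\ge(\log L-1)\frac\sigma{500}-\frac\sigma{200}>8\rho,
\]
again a contradiction.
\end{proof}

\begin{lem}\label{lem:far}
If $E$ is tight then fewer than $r/3$ heavy vertices of $E$ lie in a moderate edge $F$ with $|E\setminus F|>\gamma r$.
\end{lem}
\begin{proof}
Let $v\in E\cap F$ be such a vertex, and let $W$ be the set of heavy vertices of $E\setminus F$. Then $|W|\ge\gamma r/2$, so $\EE|X_W|\ge\gamma t/200$. Let $\Omega$ be the event that $|X_F|=t$ and $v\notin X$. It fails with probability $O(\sigma)$, and $|X_W|\le t$, so $\EE[\,|X_W|\mathbf1_\Omega]\ge\gamma t/400$.

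Fix $X$ satisfying $\Omega$, and put $Q=X_{E\cup F}\cup\{v\}$. For $y\in X_W$, consider the event that $y$ has the largest time in $Q$ and $v$ has the second largest. These events are disjoint. Since $t+2\le|Q|\le2t+1$, each has probability at least $1/(6t^2)$.

On such an event all of $X_F$ precedes $v$, so $p_v=0$. But $y$ follows $v$, so $E$ still has positive room. Hence $D(p_v\|q^E_v)\ge q^E_v\ge1/(k+2)$, where $k$ counts the vertices of $E$ following $v$. Conditional on the event, $\EE k\le1+2r/(|Q|+1)$, so $\EE(k+2)\le3r/t$. By Jensen's inequality,
\[
\EE\,D(p_v\|q^E_v)\ge\frac{\gamma t}{400}\cdot\frac1{6t^2}\cdot\frac t{3r}=\frac\gamma{7200\,r}.
\]
With $r/3$ such vertices, \eqref{eq:chain} would give $\Delta(E)\ge\gamma/21600>\frac32\rho$.
\end{proof}

\begin{prop}\label{prop:small}
If $t/r$ is sufficiently small and $\cH$ has an imperfect edge then $\Gamma>0$.
\end{prop}
\begin{proof}
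The \emph{class} of a tight edge is the set of all edges with the same core. It is either a single edge, or a fan whose tips precede its base. A class with $d$ edges consists of perfect edges and contributes at least $0$ to \eqref{eq:gap}. Call the other classes \emph{short}. By Lemma \ref{lem:fan} each contributes at least $-\rho$, since $(2^k-1)\rho^k\le\rho$. An edge in no class contributes more than $\rho/2$. So we are done if there is no short class.

Consider a short class and a tight edge $E$ in it. By Lemmas \ref{lem:basic}--\ref{lem:far}, at least $r/2$ heavy vertices $v\in E$ have the property that every moderate edge through $v$ is in this class. Such a vertex lies in the core of no other class. Since the class is short, one of two things happens.
\begin{itemize}
\item The vertex $v$ lies in an edge that is not moderate and is in no class. This edge contributes more than $3\rho$ to \eqref{eq:gap}, which we share equally among its $r$ vertices.
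\item We have $\deg v<d$. Then $v$ itself contributes at least $\log2-\Ent(x_v)>1/2$.
\end{itemize}
Each short class therefore collects more than $\frac r2\cdot\frac{3\rho}r>\rho$, and nothing is collected twice.
\end{proof}

\section{$2$-independent Sets and Large Degrees}\label{sec:two}

In this section $s=2$ and $r\ge3$ is fixed, so $A=r$ and $B=1$. Choose constants
\[
1/r\gg\eps_1\gg\eps_2\gg\beta\gg1/M\gg1/d,
\]
each sufficiently small in terms of the previous ones, and use the $\eps_1$-order. We now call an edge \emph{tight} if $h(E)>\log r-\beta$. Any other edge has $\Delta(E)-\Delta_*\ge\beta$. An edge with two light vertices has $h(E)\le2\Ent(\eps_1)+\log(r-1)$, and so is not tight.

Let $U$ be the core of a tight edge. We call $U$ \emph{closed} if $|U|=r-1$ and no edge meeting $U$ has a heavy vertex outside $U$. Distinct closed cores are disjoint. A tight edge whose core is not closed is \emph{stray}. Stray edges avoid all closed cores.

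\begin{lem}\label{lem:stray}
Every vertex $z$ of a stray edge has $x_z>\eps_2$. Every heavy vertex lies in at most $C=r!\,(2M)^r$ stray edges.
\end{lem}
\begin{proof}
Suppose that $U\cup\{z\}$ is stray and $x_z\le\eps_2$. Then $U$ is its core, and some heavy $w\notin U$ shares an edge with a vertex of $U$. With probability $1/r$ the vertex $w$ precedes $U$, and if $w\in X$ there are at most $r-1$ choices for $X_U$. So
\[
h(U\cup\{z\})\le\Ent(\eps_2)+\log r-\frac{\eps_1}r\log\frac r{r-1},
\]
contradicting tightness.

Now suppose a heavy vertex lies in more than $C$ stray edges. By the sunflower lemma \cite{ER}, some $2M$ of them form a sunflower. Keep $M$ whose petals have the same number ($0$ or $1$) of light vertices. It suffices to show that the average $\bar h$ of $h$ over these $M$ edges is at most $\log r-\beta$.

First suppose that the petals are single light vertices, forming a set $Z$. Put $\alpha=\PP(X_Z\ne\emptyset)>\eps_2$. As in \eqref{eq:kahn},
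\[
M\bar h\le\Ent(X_Z)+M(1-\alpha)\log r\le\log2+\alpha M\log2+M(1-\alpha)\log r,
\]
which is enough because $r>2$.

Otherwise the heavy parts $K$ of the kernel and $P_1,\dots,P_M$ of the petals are all nonempty. Let $k=|K|$ and $\ell=|P_i|$. Below, $o(1)$ refers to $M\to\infty$. Call $P_i$ \emph{early} if all its times are less than $\theta=M^{-1/(2r)}$. The $P_i$ are early independently, each with probability at least $M^{-1/2}$. Let $\Omega$ be the event that $X$ meets an early petal, and $\Omega_i$ the event that $X$ meets $P_i$ but $\Omega$ fails. Conditioning on the number $j$ of sets $P_i$ that $X$ meets,
\[
\sum_i\PP(\Omega_i)\le\max_j j(1-M^{-1/2})^j\le M^{1/2}.
\]

With probability $1-o(1)$ all times in $K\cup P_i$ exceed $\theta$, and then $\Omega$ is determined before $K\cup P_i$ is exposed. On $\Omega$ we have $X_K=\emptyset$, and outside $\Omega\cup\Omega_i$ we have $X_{P_i}=\emptyset$. Since the entropy of $\mathbf1_{\Omega_i}$ is $o(1)$ on average,
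\[
\frac1M\sum_ih(K\cup P_i)\le\PP(\Omega)\log(\ell+1)+(1-\PP(\Omega))\log(k+1)+o(1).
\]
If the edges have a light vertex then $k,\ell\le r-2$, and $\bar h\le\Ent(\eps_1)+\log(r-1)+o(1)$. If they do not then $k,\ell\le r-1$ and $\min(k,\ell)\le r-2$. As $K$ and the $P_i$ are heavy we have $\eps_1-o(1)\le\PP(\Omega)\le1-\eps_1$, so $\bar h\le\log r-\eps_1\log\frac r{r-1}+o(1)$.
\end{proof}

\begin{prop}\label{prop:two}
If $s=2$, $d$ is large in terms of $r$, and $\cH$ has an imperfect edge, then $\Gamma>0$.
\end{prop}
\begin{proof}
The edges with a given closed core form a fan, which we again call a class. An edge that is neither stray nor in a class is \emph{loose}. It contributes at least $\beta$ to \eqref{eq:gap}, which we share among its vertices.

Let $v$ be a heavy vertex of a tight edge. With probability $1/2$ it follows a given other heavy vertex of that edge, so $h_v\le(1-\eps_1/2)\log2\le\log2-\beta$. Thus if $v$ lies in $j$ edges that are not loose, it collects at least $(d-j)\beta/r$ from the loose edges and its own term in \eqref{eq:gap}.

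A class with $d$ edges contributes at least $0$. A class with $k<d$ edges contributes at least $-(2/3)^k$ by Lemma \ref{lem:fan}, while a vertex of its core collects $(d-k)\beta/r>(2/3)^k$. A stray edge contributes at least $-1$, and we charge this to one of its heavy vertices. That vertex is charged at most $C$ in all, and collects $(d-C)\beta/r>C$. An imperfect edge is loose, stray, or in a class with fewer than $d$ edges. In each case $\Gamma>0$.
\end{proof}

\section{Large $s$}\label{sec:large}

In this section $r$ is large and $s\ge r/2+r^{4/5}$. A quantity is \emph{negligible} if it is $O(r^{-C})$ for every fixed $C$, uniformly in $s$, $d$ and $\cH$. The letter $\xi$ stands for negligible quantities, possibly different at each occurrence. We set $R=\sqrt r$ and, from now on, $\gamma=r^{-9/20}$.

Let $Y$ be a uniformly random set of vertices. An edge $E$ is \emph{violated} if $|Y\cap E|\ge s$. Let $f(\cC)$ be the probability that some member of $\cC$ is violated. Put
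\[
a=\PP(\Bin(r-1)\ge s-1),\qquad\delta=\PP(\Bin(r-1)=s-1),\qquad u(k)=a-2^{-k}\delta .
\]
A fan with $k$ edges has $f=u(k)$. We have $a/2\le u(k)\le a$ for $k\ge1$, and $u(k)/k$ is decreasing by concavity. Hoeffding's inequality \cite{Hoef} gives $a\le\exp(-r^{3/5})$. Comparing consecutive binomial coefficients gives $(a-\delta)/a\le(r-s)/s$, so $\delta\ge2r^{-1/5}a$.

\subsection{Few edges}
We first solve the problem of \cite{KR} when there are at most $2s-r$ edges: a fan is optimal. For $s=r$, the devices used in the next two proofs (conditioning on a vertex, and identifying two vertices) also appear in \cite{CFGY}.

\begin{lem}\label{lem:few}
For any integers $s\le r$ and $k\ge1$ with $2s\ge r+k$, every family $\cC$ of $k$ distinct $r$-sets has $f(\cC)\ge u(k)$. If some vertex lies in at least two of the sets but not in all, then
\[
f(\cC)\ge u(k)+\frac{2s-r-1}{8(r-1)}\,\delta .
\]
\end{lem}
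\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $v$ lie in $k_1$ of the sets and avoid $k_0$, where $k_0,k_1\ge1$. When $v\notin Y$ we use only the sets avoiding $v$. When $v\in Y$ we use only the sets containing $v$, which, with $v$ removed, form an instance with parameters $(r-1,s-1,k_1)$. The quantities $a$ and $\delta$ for this instance are $a+\delta'/2$ and $\delta'=\frac{2(s-1)}{r-1}\delta\ge\delta$. By induction,
\begin{align*}
f(\cC)&\ge\tfrac12(a-2^{-k_0}\delta)+\tfrac12\big(a+(\tfrac12-2^{-k_1})\delta'\big)\\
&=u(k)+(\tfrac12-2^{-k_0})(\tfrac12-2^{-k_1})\delta+\tfrac12(\tfrac12-2^{-k_1})(\delta'-\delta).
\end{align*}
The last two terms are nonnegative, and the last is at least $(\delta'-\delta)/8$ if $k_1\ge2$.
\end{proof}

\begin{lem}\label{lem:stable}
If a nonempty family $\cC$ of $r$-sets is not a fan then $f(\cC)\ge u(|\cC|)+100\gamma a$.
\end{lem}
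\begin{proof}
Some two or three members of $\cC$ already fail to form a fan. Since $u(k)\ge a-a/r$ for $k\ge\log_2r$, it is enough to prove $f(\cC)\ge u(k)+r^{-2/5}a/4$ when $k=|\cC|\le\lceil\log_2r\rceil$. This follows from Lemma \ref{lem:few} unless $\cC$ is a sunflower with petals of size at least $2$.

In that case, identify a vertex of one petal with a vertex of another. The sets remain distinct. Also $f$ does not increase, because two decreasing functions of one random bit are positively correlated. If $k\ge3$ then Lemma \ref{lem:few} now applies.

If $k=2$, repeat until the petals have size $2$. The larger of their intersections with $Y$ has size $0,1,2$ with probabilities $\frac1{16},\frac8{16},\frac7{16}$. For a two-edge fan, written with a kernel of size $r-2$, the corresponding probabilities are $\frac2{16},\frac8{16},\frac6{16}$. Hence
\[
f(\cC)-u(2)=\tfrac1{16}\PP(s-2\le\Bin(r-2)\le s-1)=\delta/8 . \qedhere
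\]
\end{proof}

\subsection{Small degrees}
The \emph{distance} between $r$-sets $E$ and $F$ is $|E\setminus F|$. This is a metric.

\begin{lem}\label{lem:distant}
Two $r$-sets at distance $j>R$ are both violated with probability at most $\xi a$.
\end{lem}
\begin{proof}
Let $\eps=r^{-1/5}$ and condition on $E$ being violated. If $F$ is violated too, then
\[
|Y\cap E|\ge s+\tfrac{\eps j}3,\quad\text{or}\quad|Y\cap(E\setminus F)|\le(\tfrac12+\tfrac{2\eps}3)j,\quad\text{or}\quad|Y\cap(F\setminus E)|\ge(\tfrac12+\tfrac\eps3)j .
\]
The first has probability at most $(\frac{r-s}s)^{\eps j/3}\le(1-2\eps)^{\eps j/3}$. Given $|Y\cap E|$, the variable in the second is hypergeometric with mean at least $(\frac12+\eps)j$. So the second and third each have probability at most $\exp(-2\eps^2j/9)$ by \cite{Hoef}. Finally $\eps^2j\ge r^{1/10}$.
\end{proof}

Call a nonempty set of edges a \emph{cluster} if its diameter is at most $10R$. Counting incidences with one member shows that a cluster of maximum degree at most $k$ has at most $kr/(r-10R)\le(1+\gamma)k$ edges.

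\begin{defi}
A weighting $w\ge0$ of the edges of an $r$-graph is \emph{admissible} if
\begin{enumerate}[(i)]
\item every fan $\cC$ has total weight $w(\cC)\le u(|\cC|)$, and
\item every cluster $\cC$ has $w(\cC)\le u(|\cC|)+100\gamma a$.
\end{enumerate}
\end{defi}

We use Janson's inequality in the form due to Riordan and Warnke \cite{RW}. If $\Omega_1,\Omega_2,\dots$ are finitely many increasing events in a product space, then the probability that none holds is at most
\[
\exp\Big(-\sum_i\PP(\Omega_i)+\sum_{i\sim j}\PP(\Omega_i\cap\Omega_j)\Big),
\]
where the second sum is over pairs of distinct dependent events.

\begin{lem}\label{lem:poisson}
If $\cG$ has maximum degree at most $r^4$ and $w$ is admissible, then $-\log\pi(\cG)\ge w(\cG)-\xi a|\cG|$.
\end{lem}
\begin{proof}
We form \emph{bundles} greedily. Pick a remaining edge $E$, and let $\cN_i$ be the set of remaining edges within distance $iR$ of $E$.

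If $\cN_i=\cN_{i+1}$ for some $0\le i\le3$, make $\cN_i$ a bundle and delete it. Admissibility and Lemma \ref{lem:stable} give $f(\cN_i)\ge w(\cN_i)$.

Otherwise make a bundle from $E$, an edge of $\cN_2\setminus\cN_1$ and an edge of $\cN_4\setminus\cN_3$, and delete $\cN_5$. These three edges are at pairwise distances greater than $R$. By Lemma \ref{lem:distant} the bundle has $f\ge(\frac32-\xi)a\ge w(\cN_5)$.

At the end, the values of $f$ on the bundles sum to at least $w(\cG)$. Edges in different bundles are at distance greater than $R$. Each bundle has at most $2r^4$ edges, and so shares a vertex with at most $2r^9$ others. Now apply Janson's inequality to the events that a given bundle has a violated edge, bounding the second sum by Lemma \ref{lem:distant}.
\end{proof}

\subsection{Adding large fans}
Lemma \ref{lem:poisson} has an error term, so the part of $\cH$ that resembles $\cB^r_d$ needs separate treatment. Put $\kappa=-\frac1d\log\pi(\cB^r_d)$, so that $\Gamma>0$ means $-\log\pi(\cH)>\kappa m/d$.

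We use Finner's inequality \cite{Finner}. Let $g_i\ge0$ be functions on a product probability space, with $g_i$ depending only on the coordinates in $S_i$. If $0<\theta_i\le1$ and $\sum_{i:v\in S_i}\theta_i\le1$ for every $v$, then $\EE\prod g_i\le\prod\|g_i\|_{1/\theta_i}$.

Given $Y\cap Z$, a fan with tip set $Z$ has no violated edge with probability
\[
\phi_Z=(1-a)(1+\eta\mathbf1[Y\cap Z=\emptyset]),\qquad\text{where }\eta=\frac\delta{1-a}\le2a .
\]
For $P\ge1$ we have
\begin{equation}\label{eq:norm}
\log\|\phi_Z\|_P\le\log(1-a)+2^{-|Z|}\eta e^{\eta P}.
\end{equation}
If $|Z|=d$ then $e^{-\kappa}=\|\phi_Z\|_d\ge\|\phi_Z\|_1$. Hence
\begin{equation}\label{eq:kappa}
\kappa\le-\log(1-a)-\log(1+2^{-d}\eta)=-\log(1-u(d))\le u(d)+a^2 .
\end{equation}

\begin{lem}\label{lem:split}
Let $\cG\subseteq\cH$ have maximum degree at most $r^4$ and an admissible weighting $w$. Let $\cU$ be a family of disjoint $(r-1)$-sets that meet no edge of $\cG$. Suppose that each $U\in\cU$ is the base of a fan in $\cH$ whose tip set $Z_U$ avoids $\bigcup\cU$ and has size at least $d/2$. If $N$ of these tip sets have size less than $d$, then
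\[
-\log\pi(\cH)\ge w(\cG)+\kappa|\cU|-\xi a|\cG|-2a(0.8)^dN .
\]
\end{lem}
\begin{proof}
Let $g$ be the indicator that no edge of $\cG$ is violated. Then $\pi(\cH)\le\EE\big[g\prod_U\phi_{Z_U}\big]$. Call $U$ \emph{clean} if $|Z_U|=d$ and $Z_U$ meets no edge of $\cG$. Apply Finner's inequality with $\theta=1-\sqrt a$ for $g$, with $\theta=1/d$ for clean $U$, and with $\theta=\sqrt a/d$ for the other $U$. This is allowed since each vertex lies in at most $d$ of the $Z_U$.

The factor from $g$ is $\pi(\cG)^{1-\sqrt a}$. As $w(\cG)\le a|\cG|$, Lemma \ref{lem:poisson} bounds it by $\exp(-w(\cG)+\xi a|\cG|)$. Each clean $U$ gives the factor $e^{-\kappa}$.

For the other $U$ we use \eqref{eq:norm} with $P=d/\sqrt a$, and \eqref{eq:kappa}. If $|Z_U|=d$ then the logarithm of the factor exceeds $-\kappa$ by at most
\[
2^{-d}\eta\big(e^{2d\sqrt a}-1+\eta\big)=O\big(a^{3/2}d(2/3)^d\big),
\]
and there are at most $rd|\cG|$ such $U$. If $|Z_U|<d$ then the excess is at most $2^{-d/2}\eta e^{2d\sqrt a}\le2a(0.8)^d$.
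\end{proof}

\begin{prop}\label{prop:large}
If $r$ is sufficiently large, $s\ge r/2+r^{4/5}$, and $\cH$ has an imperfect edge, then $\Gamma>0$.
\end{prop}
\begin{proof}
Put $L=r^3$.

\smallskip
\emph{Case 1: $d\le2L$.} Let $\cU$ consist of the saturated sets, each with all its tips. Let $\cG$ consist of the imperfect edges, each with weight $w_0=(1+\gamma/d)u(d)/d$. A fan in $\cG$ has at most $d-1$ edges, and
\[
d\,u(d-1)-(d-1)u(d)=u(d-1)-(d-1)2^{-d}\delta\ge a/4 .
\]
So $w_0\le u(d-1)/(d-1)$, which gives (i). A cluster has $k\le(1+\gamma)d$ edges, so its weight is at most $(1+\gamma)^2u(k)$, which gives (ii).

Lemma \ref{lem:split} now yields $-\log\pi(\cH)\ge\kappa|\cU|+(w_0-\xi a)|\cG|$. By \eqref{eq:kappa} and $d\le2r^3$ we have $w_0-\xi a>\kappa/d$. Since $m=d|\cU|+|\cG|$ and $\cG\ne\emptyset$, we are done.

\smallskip
\emph{Case 2: $d>2L$.} Here \eqref{eq:norm} and \eqref{eq:kappa} show that $\kappa=(1\pm\xi)a$. Let $\cD$ be the family of \emph{dense} sets, that is, $(r-1)$-sets of degree at least $(1-10\gamma)d$. These are pairwise disjoint. Let $\cW$ be the set of edges containing no dense set, and let $\Sigma=\sum_{U\in\cD}(d-\deg U)$. Then
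\[
m=d|\cD|-\Sigma+|\cW|,\qquad\Sigma+|\cW|>0 .
\]
We now construct a subhypergraph $\cG$ of small degree.

\emph{Sampling $\cW$.} There is $\cS\subseteq\cW$ with $|\cS|\ge(1-\gamma)L|\cW|/d$ such that any vertex or $(r-1)$-set lying in $j$ edges of $\cW$ lies in at most $Lj/d+\gamma L$ edges of $\cS$. To see this, keep each edge of $\cW$ independently with probability $L/d$, and then discard every edge containing a vertex or $(r-1)$-set that exceeds its bound. By Chebyshev's inequality a kept edge is discarded with probability at most $2rL/(\gamma L-1)^2\le\gamma$.

\emph{Choosing tips.} A tip of a dense set is \emph{inner} if it lies in another dense set, and \emph{outer} otherwise. A vertex of $U\in\cD$ is an inner tip at most $d-\deg U$ times. So there are at most $r\Sigma$ pairs consisting of a dense set and one of its inner tips. Call $U$ \emph{spoiled} if it has fewer than $d/2$ outer tips. It then has at least $d/4$ inner tips, so at most $4r\Sigma/d$ sets are spoiled.

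Choose $L$ tips of each dense set, all outer unless the set is spoiled, so that no vertex is chosen more than $2L$ times. Each set has at least $d/2$ permitted tips, and spreading $L$ evenly over them is a fractional solution. An integral one exists by the integrality of flows.

\emph{The subhypergraph.} Let $\cD_1$ consist of the dense sets that are spoiled, meet an edge of $\cS$, or contain a chosen tip of a spoiled set. Then
\[
|\cD_1|\le r|\cS|+4(L+1)r\Sigma/d .
\]
Let $\cG$ consist of $\cS$ and, for each $U\in\cD_1$, the fan on $U$ with its $L$ chosen tips. The maximum degree of $\cG$ is at most $5L\le r^4$. Give weight $(1+3\gamma)a/L$ to the edges of $\cS$, and weight $u(L)/L$ to the other edges of $\cG$.

\emph{Condition (i).} A fan of $\cG$ with a dense base has at most $L$ edges, each of weight $u(L)/L$, so (i) holds for it. Now take a fan whose base is not dense. It has at most one edge outside $\cS$, since two such edges would contain the same dense set as well as the base, and so would be equal. It also has at most $(1-9\gamma)L$ edges in $\cS$. So it has $k\le k_1:=(1-8\gamma)L$ edges, and $u(k)/k\ge u(k_1)/k_1\ge(1+3\gamma)a/L$.

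\emph{Condition (ii).} A cluster contained in $\cS$ has $k\le(1+\gamma)^2L$ edges, and so has weight at most $(1+6\gamma)u(k)$. Any other cluster $\cC$ has an edge containing a dense set $U$, and every edge of $\cC$ contains at least $r-1-10R$ vertices of $U$. Hence all edges of $\cC\setminus\cS$ contain $U$, and their total weight is at most $u(|\cC|)$. Each vertex of $U$ lies in at most $10\gamma d$ edges of $\cW$, and so in at most $11\gamma L$ edges of $\cS$. Therefore $|\cC\cap\cS|\le12\gamma L$, and these edges weigh at most $13\gamma a$.

\emph{Conclusion.} Apply Lemma \ref{lem:split} with $\cU=\cD\setminus\cD_1$, taking $Z_U$ to be the set of outer tips of $U$. Its hypotheses hold by the definition of $\cD_1$, and $N\le(r+1)\Sigma$. We have $u(L)\ge\kappa-\xi a$, $|\cG|=|\cS|+L|\cD_1|$ and $(0.8)^d\le\xi/d$. Using the bound on $|\cD_1|$ to absorb the errors, we obtain
\begin{align*}
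-\log\pi(\cH)&\ge\kappa|\cD|+(1+3\gamma-\xi)\frac{a|\cS|}L-\frac{\xi a\Sigma}d\\
&\ge\frac\kappa d\Big(d|\cD|+(1+\gamma)|\cW|-\frac\Sigma2\Big)>\frac{\kappa m}d .\qedhere
\end{align*}
\end{proof}

\section{Transient and Persistent Exceptions}\label{sec:exceptions}

Let $K$ be the complete $r$-graph on $r+1$ vertices. It is $r$-regular, and $i_s(K)=\binom{r+1}{\le t}$.

\begin{prop}\label{prop:clique}
If $r$ is large and $r/4\le s\le r/2$ then $K$ violates \eqref{eq:main} with $d=r$.
\end{prop}
\begin{proof}
We may pass to a sequence with $s/r\to\sigma\in[\frac14,\frac12]$. Then $\rho\to\sigma/(1-\sigma)$.

Suppose $\sigma>1/3$, and let $F(j)=\PP(\Bin(r-1)\le j)$. Since $t\le r/2$,
\[
\pi(K)=\tfrac14\big(F(t)+2F(t-1)+F(t-2)\big)\ge F(t-1),
\]
and $F(t-1)\le1/2$. So $\pi(K)^{r^2/(r+1)}\ge2^{r/(r+1)}F(t-1)^r$. On the other hand
\[
\pi(\cB^r_r)\le\big(1+(2\rho)^{-r}\big)F(t-1)^r=(1+o(1))F(t-1)^r .
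\]

Suppose $\sigma\le1/3$. Then $i_s(\cB^r_r)^{1/r}=(1+o(1))A$ and $i_s(K)=((1-\sigma)^{-2}+o(1))A$, while $i_s(K)^{1/(r+1)}\to\sigma^{-\sigma}(1-\sigma)^{\sigma-1}$. Hence
\[
i_s(K)^{r/(r+1)}\big/i_s(\cB^r_r)^{1/r}\to\sigma^\sigma(1-\sigma)^{-1-\sigma}.
\]
This limit is increasing on $[\frac14,\frac13]$, and at $\sigma=\frac14$ it equals $(256/243)^{1/4}>1$.
\end{proof}

\begin{ex}
For $r=3$ and $s=2$ there are exceptions, necessarily transient by Theorem \ref{thm:main}(b). At $d=3$ the hypergraph $K$ gives $5^{9/4}>34=i_2(\cB^3_3)$. At $d=4$ two copies of the complete $3$-partite $3$-graph with parts of size $2$ give $100>96=i_2(\cB^3_4)$.

For $r=4$ and $s=3$ there is a persistent exception. Doubling every vertex of $K_{d,d}$ gives a $d$-regular $4$-graph on $4d$ vertices with $i_3\ge9^d$. For large $d$ this exceeds $i_3(\cB^4_d)=8^d+7^d-4^d$.
\end{ex}

\section{Proof of Theorem}\label{sec:proof}

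\noindent\emph{Proof of Theorem \ref{thm:main}.}
If $d=1$ then $\cH$ is a matching and $\cB^r_1$ is a single edge, so there is nothing to prove. Let $d\ge2$. If all edges are perfect, apply Proposition \ref{prop:perfect}. Otherwise \eqref{eq:main} is strict, by Proposition \ref{prop:small} in case (a) and by Proposition \ref{prop:large} in case (c). Case (b) follows from case (a) when $r\ge2/c$, and from Proposition \ref{prop:two} for the finitely many remaining $r$. \hfill$\square$

\medskip
Together with Proposition \ref{prop:clique}, this proves the Main Theorem.

\section{Conclusion}

For large $r$, the Kahn-Zhao theorem extends to $s$-independent sets, for all degrees, at both ends of the scale, and we have located the boundary of the upper range at $s=(\frac12+o(1))r$. We have not determined the optimum for $cr<s<r/2+r^{4/5}$, nor listed the finitely many exceptions for $s=2$. Our constants are not optimized. In particular our value of $c$ is very small, whereas Proposition \ref{prop:clique} shows only that $c\le1/4$. It would be interesting to find the true boundary of the lower range.

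The term $r^{4/5}$ comes from the way we form clusters, and we expect that it can be reduced to the order of a standard deviation.

\begin{conj}
There is a constant $C$ such that \eqref{eq:main} holds for all $d$ whenever $r/2+C\sqrt r\le s\le r$.
\end{conj}

\end{document}
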